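\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}

\title{Intersecting lenses induced by a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_d$ be the largest angle such that every even set of points in $\R^d$ has a perfect matching whose edges are all seen from one point at an angle of at least $A_d$. The known bounds for $d\geq 3$ are $\pi/2\leq A_d\leq\arccos(-1/d)$. We prove that (\textit{i}) the optimal angle $\arccos(-1/d)$ is always achieved by a matching that misses at most $d$ points; (\textit{ii}) $A_3=\arccos(-1/3)$; (\textit{iii}) $A_d\geq\arccos\big(-(\sqrt d+7)^{-2}\big)$. In particular, $A_d>\pi/2$ in every dimension, and $A_d=\pi/2+1/d+O(d^{-3/2})$. This solves a problem of Pirahmad, Polyanskii, and Vasilevskii in three dimensions and asymptotically in high dimensions.
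\end{abstract}

\maketitle

\section{Introduction}

By Tverberg's theorem~\cite{Tverberg}, a sufficiently large finite set in $\R^d$ splits into a prescribed number of parts with intersecting convex hulls. If the parts are required to be pairs, then segments are too thin to have a common point, and one has to thicken them. We study how much thickening is necessary.

For $a,b\in\R^d$ and $\alpha\in[\pi/2,\pi]$, the \textit{$\alpha$-lens} $\alpha(ab)$ consists of $a$, $b$, and all other points $z$ with $\angle azb\geq\alpha$. As $\alpha$ grows from $\pi/2$ to $\pi$, the lens shrinks from the ball with diameter $ab$ to the segment $ab$. We call a graph whose vertices are points of $\R^d$ an \textit{$\alpha$-Tverberg graph} if some point belongs to the $\alpha$-lenses of all its edges. For $\alpha=\pi/2$, these are the Tverberg graphs of Sober\'on and Tang~\cite{ST}. Let $A_d$ be the largest $\alpha$ such that every even set in $\R^d$ has an $\alpha$-Tverberg perfect matching. We assume throughout that $d\geq2$ and put
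\[
    \alpha_d=\arccos(-1/d).
\]
This is the angle at which the edges of a regular $d$-simplex are seen from its center.

In 2000, Fekete and Meijer~\cite{FM} showed that every even planar set has a $(2\pi/3)$-Tverberg perfect matching, which gives $A_2=\alpha_2$. This fact was also found by Dumitrescu, Pach, and T\'oth~\cite[Lemma~2]{DPT}. In 2019, Huemer, P\'erez-Lantero, Seara, and Silveira~\cite{HPSS} proved that a planar red-blue perfect matching with the largest sum of squared edge lengths is a Tverberg graph.

In 2021, Pirahmad, Polyanskii, and Vasilevskii~\cite{PPV} extended the latter result to $\R^d$. They also proved that every even set of distinct points in $\R^d$ has a perfect matching whose \textit{open} diametral balls intersect~\cite[Theorem~3]{PPV}. Thus each such set admits some angle larger than $\pi/2$, but this angle depends on the set. They posed the problem of finding $A_d$, pointed to the example of a doubled regular simplex, which yields $A_d\leq\alpha_d$, and left open whether $A_d>\pi/2$; see~\cite[Subsection~9.2]{PPV}.

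Later, Barabanshchikova and Polyanskii obtained intersection theorems for ellipses induced by longest planar matchings~\cite{BP1} and for balls induced by longest spanning trees in $\R^d$~\cite{BP2}. Very recently, Carrus, Johnston, Pirahmad, and Polyanskii~\cite{CJPP} treated longest matchings in normed planes. We refer to~\cite[Section~4]{survey} for a survey. To our knowledge, the bounds $\pi/2\leq A_d\leq\alpha_d$ have not been improved for any $d\geq3$.

We begin with two results in which the angle is optimal.

\begin{theorem}
\label{theorem:almost}
Every finite set in $\R^d$ has an $\alpha_d$-Tverberg matching that covers all but at most $d$ of its points.
\end{theorem}

\begin{theorem}
\label{theorem:space}
Every even set in $\R^3$ has an $\alpha_3$-Tverberg perfect matching. Consequently, $A_3=\arccos(-1/3)$.
\end{theorem}

The angle in Theorem~\ref{theorem:almost} cannot be increased even if any fixed number of points may stay uncovered; see Corollary~\ref{corollary:upper}. Our main result concerns perfect matchings in all dimensions.

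\begin{theorem}
\label{theorem:main}
Every even set in $\R^d$ has an $\alpha$-Tverberg perfect matching with $\cos\alpha=-(\sqrt d+7)^{-2}$. Consequently,
\[
    \frac{1}{(\sqrt d+7)^2}\leq-\cos A_d\leq\frac1d
    \qquad\text{and}\qquad
    A_d=\frac\pi2+\frac1d+O(d^{-3/2}).
\]
\end{theorem}

Theorem~\ref{theorem:main} implies~\cite[Theorem~3]{PPV}. Indeed, a common point of the lenses lies in all the open balls unless it is one of the given distinct points, in which case we move it slightly towards its partner. There is no similar strengthening of the red-blue theorem, as the alternately colored square from~\cite{PPV} shows. We do not determine the exact value of $A_d$ for $d\geq4$; see Problem~\ref{problem:exact}.

The proof of Theorem~\ref{theorem:main} starts from the function used in~\cite{HPSS,PPV}, the sum of squared edge lengths. We maximize it after lifting the points to a cone in $\R^{d+1}$, and we choose the apex of the cone by a fixed point argument.

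All point sets are finite and may contain repeated points, which are regarded as different vertices. The origin is denoted by $o$.

\medskip

Section~\ref{section:prelim-sharp} contains the upper bound and the lemmas needed for Theorems~\ref{theorem:almost} and~\ref{theorem:space}, which are proved in Sections~\ref{section:almost} and~\ref{section:space}. In Section~\ref{section:prelim-main}, we study matchings with the largest sum of squared edge lengths, and in Section~\ref{section:main}, we deduce Theorem~\ref{theorem:main}. Sections~\ref{section:discussion} and~\ref{section:problems} are devoted to the remaining gap and to open problems.

\section{Preliminaries for sharp results}
\label{section:prelim-sharp}

Given $\alpha\in[\pi/2,\pi]$, put $\gamma=-\cos\alpha$ and
\begin{equation}
\label{equation:f}
    f_{ab}(z)=\langle a-z,b-z\rangle+\gamma\|a-z\|\,\|b-z\|.
\end{equation}
Then $z\in\alpha(ab)$ if and only if $f_{ab}(z)\leq0$. This expression is continuous in $a,b,z$, and the lens lies in the ball with diameter $ab$. Hence the property of being $\alpha$-Tverberg is preserved when the vertices of a graph tend to a limit.

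The first lemma is the standard estimate behind Jung's theorem~\cite{Jung}.

\begin{lemma}
\label{lemma:jung}
If the convex hull of a set of non-zero vectors in $\R^d$ contains $o$, then two of these vectors form an angle of at least $\alpha_d$.
\end{lemma}
\begin{proof}
Normalize the vectors. By Carath\'eodory's theorem, some of them satisfy $\sum_{i=1}^kt_iu_i=o$, where $2\leq k\leq d+1$, $t_i>0$, and $\sum t_i=1$. If $\langle u_i,u_j\rangle>-1/d$ for all $i\neq j$, then
\[
    0=\Big\|\sum t_iu_i\Big\|^2>\sum t_i^2-\frac1d\Big(1-\sum t_i^2\Big).
\]
This is impossible because $\sum t_i^2\geq1/(d+1)$.
\end{proof}

By a \textit{perfect $2$-matching} of $S$ we mean a graph on $S$ in which each component is a single edge or an odd cycle. Let $S^{(N)}$ be the set obtained by taking every point of $S$ exactly $N$ times.

\begin{lemma}
\label{lemma:copies}
Let $|S|\geq2$. If $S^{(N)}$ has an $\alpha$-Tverberg matching that misses fewer than $N$ points, then $S$ has an $\alpha$-Tverberg perfect $2$-matching.
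\end{lemma}
\begin{proof}
Let $z$ be a common point of the lenses of the matching. Join two different vertices $a,b\in S$ if $z\in\alpha(ab)$, and write $\Gamma(U)$ for the set of vertices with a neighbor in $U$.

We claim that $|\Gamma(I)|\geq|I|$ for every independent set $I$. If a point of $I$ coincides with $z$, then it is adjacent to all other vertices, so $|I|=1\leq|\Gamma(I)|$. Otherwise, copies of points of $I$ can be matched only to copies of points of $\Gamma(I)$. Hence $N|I|-N|\Gamma(I)|<N$, and the claim follows.

The rest is a standard application of Hall's theorem. For $U\subseteq S$, the set $I=U\setminus\Gamma(U)$ is independent and $\Gamma(I)\subseteq\Gamma(U)\setminus U$. Therefore $|\Gamma(U)|\geq|U|$, and so there is a permutation of $S$ sending each vertex to a neighbor. Keep its odd cycles and split its even cycles into disjoint edges.
\end{proof}

Next, we verify the simplex example suggested in~\cite{PPV}.

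\begin{lemma}
\label{lemma:simplex}
If $\alpha>\alpha_d$, then the vertex set $V$ of a regular $d$-simplex has no $\alpha$-Tverberg perfect $2$-matching.
\end{lemma}
\begin{proof}
Let $V$ consist of unit vectors with sum $o$, so that the edge length $\ell$ satisfies $\ell^2=2+2/d$. Suppose that $z$ lies in all lenses of a perfect $2$-matching. For each vertex, some edge does not contain it and is seen from it at the angle $\pi/3$. Hence $s_a:=\|a-z\|>0$ for all $a\in V$. By the law of cosines, every edge $ab$ of the $2$-matching satisfies
\[
    \ell^2>s_a^2+s_b^2+\frac2ds_as_b=\frac{\ell^2}{2}(s_a^2+s_b^2)-\frac1d(s_a-s_b)^2.
\]
Since $s_a+s_b\geq\ell$, we have $|s_a-s_b|=2|\langle z,a-b\rangle|/(s_a+s_b)\leq2\|z\|$. Now average over the edges, counting each single-edge component twice. Every vertex is then counted twice, so the average of $s_a^2+s_b^2$ is $2+2\|z\|^2$. We obtain $\ell^2>\ell^2+(\ell^2-4/d)\|z\|^2\geq\ell^2$, a contradiction.
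\end{proof}

\begin{corollary}
\label{corollary:upper}
For every $\alpha>\alpha_d$ and every positive even $N$, there is an even set of distinct points in $\R^d$ in which each $\alpha$-Tverberg matching misses at least $N$ points. In particular, $A_d\leq\alpha_d$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lemma:copies} and~\ref{lemma:simplex}, each $\alpha$-Tverberg matching of $V^{(N)}$ misses at least $N$ points. Since being $\alpha$-Tverberg is preserved under limits, the same holds for all sufficiently small perturbations of $V^{(N)}$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:almost}}
\label{section:almost}

Let $S\subset\R^d$ have more than $d$ points, and use~\eqref{equation:f} with $\gamma=1/d$. In this section, matchings need not be perfect and may be empty. Let $\xi=(\xi_{ab})$ be a vector of positive numbers indexed by the pairs of points of $S$. For a matching $\M$ and a point $z\in\conv S$, put
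\[
    w_\M(z)=\sum_{ab\in\M}\big(\xi_{ab}-f_{ab}(z)\big).
\]
A matching maximizing this weight is called \textit{$z$-optimal}. We call $\xi$ \textit{generic} if there is no $z\in\conv S$ with $d+2$ $z$-optimal matchings whose incidence vectors are affinely independent.

Almost every $\xi$ is generic. Indeed, fix affinely independent incidence vectors $\chi_0,\dots,\chi_{d+1}$. The linear map $T(\xi)=\big(\langle\xi,\chi_i-\chi_0\rangle\big)_{i=1}^{d+1}$ is onto $\R^{d+1}$. If the corresponding matchings have equal weights at $z$, then $T(\xi)=T(f(z))$, where $f=(f_{ab})$. As $f$ is Lipschitz on $\conv S\subset\R^d$, the set $T(f(\conv S))$ has measure zero in $\R^{d+1}$. So does its preimage under $T$ in the space of vectors $\xi$, and there are only finitely many choices of $\chi_0,\dots,\chi_{d+1}$.

Fix a generic $\xi$. We claim that for some $z\in\conv S$, some $z$-optimal matching misses at most $d$ points. Suppose not. For $a\in S$, consider the continuous non-negative function
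\[
    \mu_a(z)=\max_\M w_\M(z)-\max_{\M\text{ covers }a}w_\M(z).
\]
It is positive exactly when no $z$-optimal matching covers $a$.

Let us show that for every $z$, some $\mu_a(z)$ is positive. Choose a $z$-optimal matching $\M_0$ with the largest number of edges, and let $B$ be the set of points it misses. Then $|B|\geq d+1$. Assume that each $a\in B$ is covered by a $z$-optimal matching $\M_a$. The component $P_a$ of the symmetric difference $\M_0\triangle\M_a$ containing $a$ is a path starting at $a$. The matchings $\M_0\triangle P_a$ and $\M_a\triangle P_a$ have the same total weight as $\M_0$ and $\M_a$, so both are $z$-optimal. The other end of $P_a$ is not in $B$, since otherwise $\M_0\triangle P_a$ would have more edges than $\M_0$. Thus $a$ is the only point of $B$ covered by $\M_0\triangle P_a$. Looking at the degrees of the vertices of $B$, we see that the incidence vectors of $\M_0$ and of $\M_0\triangle P_a$, $a\in B$, are affinely independent. This contradicts the genericity of $\xi$.

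Therefore,
\[
    z\mapsto\frac{\sum_{a\in S}\mu_a(z)\,a}{\sum_{a\in S}\mu_a(z)}
\]
is a continuous map of $\conv S$ to itself. By Brouwer's theorem, it has a fixed point $z$. Let $B$ now be the set missed by a matching that is optimal for this $z$. Then $z\in\conv B$. Adding an edge cannot increase the weight, so $f_{ab}(z)\geq\xi_{ab}>0$ for any two different $a,b\in B$. Since $|B|\geq2$, the vectors $a-z$, $a\in B$, are non-zero, and all angles between them are less than $\alpha_d$. This contradicts Lemma~\ref{lemma:jung} and proves the claim.

Deleting an edge cannot increase the weight either, so every edge $ab$ of the matching given by the claim satisfies $f_{ab}(z)\leq\xi_{ab}$. Let $\xi$ tend to zero through generic vectors, and pass to a subsequence along which the matching is constant and the points $z$ converge. The limit point lies in all $\alpha_d$-lenses of this matching. \hfill$\square$

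\begin{corollary}
\label{corollary:two-matching}
Every set $S\subset\R^d$ with $|S|\geq2$ has an $\alpha_d$-Tverberg perfect $2$-matching.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theorem:almost} to $S^{(d+1)}$ and use Lemma~\ref{lemma:copies}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:space}}
\label{section:space}

We remove the odd cycles from Corollary~\ref{corollary:two-matching} in pairs. The idea of joining two odd cycles by finding a crossing and applying the triangle inequality was used for longest matchings in normed planes by Tamir and Mitchell~\cite{TM}; see also~\cite[Lemma~5]{CJPP}. We need a spherical version.

\begin{lemma}
\label{lemma:odd-cycles}
Let $C$ and $C'$ be vertex-disjoint odd cycles in $\R^3$, and let $z$ lie in the $\alpha_3$-lenses of all their edges. Then $z\in\alpha_3(ab)$ for some vertices $a$ of $C$ and $b$ of $C'$.
\end{lemma}
\begin{proof}
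The statement is trivial if $z$ coincides with a vertex of either cycle. Otherwise, assume $z=o$ and replace the vertices by their radial projections to the unit sphere. Write $\dist$ for the spherical distance. An edge $uu'$ satisfies $\dist(u,-u')\leq\pi-\alpha_3$. Associate with it the two shortest arcs $[u,-u']$ and $[u',-u]$, which are antipodal to each other and may degenerate to points.

If $C=u_1\dots u_k$, then, as $k$ is odd, the associated arcs contain the path
\[
    u_1,\,-u_2,\,u_3,\,\dots,\,u_k,\,-u_1
\]
joining two antipodal points. Its image in the projective plane is a non-contractible loop. The same is true for $C'$, and any two non-contractible loops in the projective plane meet. Since both families of arcs are centrally symmetric, an arc $[u,-u']$ of $C$ meets an arc $[v,-v']$ of $C'$. The triangle inequality at their common point gives
\[
    \dist(u,-v')+\dist(v,-u')\leq\dist(u,-u')+\dist(v,-v')\leq2(\pi-\alpha_3).
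\]
Hence $\dist(u,v')\geq\alpha_3$ or $\dist(u',v)\geq\alpha_3$.
\end{proof}

Let $S\subset\R^3$ be a non-empty even set. By Corollary~\ref{corollary:two-matching}, it has a perfect $2$-matching whose $\alpha_3$-lenses share a point $z$. The number of its odd cycles is even, so we can split them into pairs. For each pair, take the edge $ab$ from Lemma~\ref{lemma:odd-cycles}. Deleting $a$ and $b$ turns the two cycles into paths with an even number of vertices, and we take alternate edges of these paths. Together with the single-edge components, the chosen edges form a perfect matching whose $\alpha_3$-lenses contain $z$. The equality $A_3=\alpha_3$ now follows from Corollary~\ref{corollary:upper}. \hfill$\square$

\begin{remark}
If $z\in\alpha_3(ab)$, then the law of cosines gives $\|a-z\|+\|b-z\|\leq\sqrt{3/2}\,\|a-b\|$. Hence every even set $S\subset\R^3$ satisfies
\[
    \min_{z}\sum_{a\in S}\|a-z\|\leq\sqrt{3/2}\;\max_\M\sum_{ab\in\M}\|a-b\|,
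\]
where $\M$ runs over the perfect matchings. Equality holds for the doubled regular tetrahedron. This is the three-dimensional counterpart of the sharp planar ratio $2/\sqrt3$ of Fekete and Meijer~\cite{FM}.
\end{remark}

\section{Preliminaries for the high-dimensional result}
\label{section:prelim-main}

Throughout this section, $S$ is a non-empty even set in $\R^k$, where $k\geq2$. A perfect matching $\M$ of $S$ is a \textit{max-square matching} if it maximizes $\sum_{ab\in\M}\|a-b\|^2$ or, equivalently, minimizes $\sum_{ab\in\M}\langle a,b\rangle$. This notion does not depend on the choice of the origin.

\subsection{Averaged balls}

For a probability distribution $\lambda=(\lambda_{ab})$ on the edges of a perfect matching $\M$, define its \textit{center} $m$ and a function $F_\lambda$ by
\[
    m=\sum_{ab\in\M}\lambda_{ab}\frac{a+b}2,
    \qquad
    F_\lambda(x)=\sum_{ab\in\M}\lambda_{ab}\langle a-x,b-x\rangle.
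\]
The next two lemmas use the averaging of two-edge exchanges from the proof of~\cite[Theorem~4]{PPV}.

\begin{lemma}
\label{lemma:radius}
If $\M$ is a max-square matching, then $F_\lambda(m)=-\rho^2$ for some $\rho\geq0$. Moreover, $\langle a-m,b-m\rangle\leq\rho^2$ for every $ab\in\M$.
\end{lemma}
\begin{proof}
Assume $m=o$. Any edges $ab,a'b'\in\M$ satisfy
\[
    \langle a,b\rangle+\langle a',b'\rangle\leq\tfrac12\langle a+b,a'+b'\rangle.
\]
For different edges, this follows by comparing them with the two other pairings of their endpoints and averaging. For equal edges, it says that $\|a-b\|^2\geq0$. Averaging over $a'b'$ with respect to $\lambda$, we get $\langle a,b\rangle\leq-F_\lambda(o)$. Averaging over $ab$ as well, we get $F_\lambda(o)\leq0$.
\end{proof}

We call $\rho$ the \textit{radius} of $\lambda$. Expanding the dot products gives
\begin{equation}
\label{equation:ball}
    F_\lambda(x)=\|x-m\|^2-\rho^2.
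\end{equation}
So $\lambda$ determines a ball. Any two such balls meet, even if they come from different max-square matchings.

\begin{lemma}
\label{lemma:two-balls}
Let $\lambda$ and $\lambda'$ be distributions on max-square matchings $\M$ and $\M'$ of $S$, with centers $m,m'$ and radii $\rho,\rho'$. Then $\|m-m'\|\leq\rho+\rho'$.
\end{lemma}
\begin{proof}
The matchings $\M$ and $\M'$ together form a $2$-regular bipartite multigraph. Color its sides red and blue, and write the red end of each edge first. Any edges $ab$ and $a'b'$ of this multigraph satisfy
\begin{equation}
\label{equation:monotone}
    \langle a,b\rangle+\langle a',b'\rangle\leq\langle a,b'\rangle+\langle a',b\rangle.
\end{equation}
Indeed, equality holds if they share a vertex. Otherwise, replacing them by $ab'$ and $a'b$ gives another $2$-regular bipartite multigraph. It splits into two perfect matchings, so its sum of dot products is at least the original one.

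Put $h=\sum\lambda_{ab}(a-b)/2$, and define $h'$ similarly. The $\lambda$-averages of the red and blue ends are $m+h$ and $m-h$. By~\eqref{equation:ball}, the $\lambda$-average of $\langle a,b\rangle$ is $\|m\|^2-\rho^2$. Averaging~\eqref{equation:monotone} with both edges drawn independently from $\lambda$ gives $\|m\|^2-\rho^2\leq\|m\|^2-\|h\|^2$. Thus $\|h\|\leq\rho$, and likewise $\|h'\|\leq\rho'$. Drawing one edge from $\lambda$ and the other from $\lambda'$ gives
\[
    \|m\|^2-\rho^2+\|m'\|^2-\rho'^2\leq2\langle m,m'\rangle-2\langle h,h'\rangle.
\]
Therefore $\|m-m'\|^2\leq\rho^2+\rho'^2+2\rho\rho'$.
\end{proof}

\subsection{An exchange inequality}

To obtain the correct leading constant, we use exchanges of many edges at once. For a vector $Y=(Y_{ab})$ indexed by the unordered pairs of points of $S$ and for $U\subseteq S$, put $Y(\partial U)=\sum_{a\in U,\,b\notin U}Y_{ab}$. Edmonds' theorem~\cite{Edmonds} states that $Y$ is a convex combination of incidence vectors of perfect matchings if and only if $Y\geq0$, $Y(\partial\{a\})=1$ for all $a\in S$, and $Y(\partial U)\geq1$ for all sets $U$ of odd size.

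\begin{lemma}
\label{lemma:exchange}
Let $\M$ be a max-square matching. Suppose that a vector $Y\geq0$ and numbers $w_{ab}$, $ab\in\M$, satisfy the following conditions:
\begin{enumerate}
    \item[(i)] $Y(\partial\{a\})=Y(\partial\{b\})=w_{ab}$ for every $ab\in\M$;
    \item[(ii)] $Y(\partial U)\geq w_{ab}$ whenever $ab$ is the only edge of $\M$ leaving $U$.
\end{enumerate}
Then $\sum_{ab}Y_{ab}\langle a,b\rangle\geq\sum_{ab\in\M}w_{ab}\langle a,b\rangle$.
\end{lemma}
\begin{proof}
Extend $w$ by zero outside $\M$, and let $\chi$ be the incidence vector of $\M$. For small $t>0$, the vector $\chi+t(Y-w)$ is non-negative, and by~(i), it satisfies the degree equations. An odd set is left either by exactly one edge of $\M$ or by at least three. The corresponding inequality holds by~(ii) in the first case and by the smallness of $t$ in the second. So this vector is a convex combination of perfect matchings, and its sum of dot products is at least that of $\M$.
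\end{proof}

\subsection{A lower bound for the radius}

The following estimate is where the dimension enters. Its leading term is optimal: for odd $k$ and the uniform distribution on a perfect matching of a regular $k$-simplex, the left-hand side equals $\sqrt k\,\rho$.

\begin{lemma}
\label{lemma:spread}
If $\lambda$ is a distribution on a max-square matching $\M$ in $\R^k$ with center $m$ and radius $\rho$, then
\[
    \sum_{ab\in\M}\lambda_{ab}\frac{\|a-m\|+\|b-m\|}2\leq\big(\sqrt{k+1}+\sqrt6+1\big)\rho.
\]
\end{lemma}
\begin{proof}
Assume $m=o$. Put $p_a=p_b=\lambda_{ab}/2$ for $ab\in\M$, so that $\sum p_a=1$ and $\sum p_aa=o$. For $x\in\R^S$ and $U\subseteq S$, write $x(U)=\sum_{a\in U}x_a$. Set
\[
    \delta=\frac1{\sqrt{6(k+1)}}<\frac14,\qquad\theta=5\delta,\qquad K=k+1+\frac1\delta.
\]
Call a point $a$ \textit{heavy} if $p_a\geq\delta$, and \textit{light} otherwise.

\smallskip
\textit{Step 1. Decomposing $p$ into sparse vectors.} The vector $p$ lies in the polytope
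\[
    \Big\{\nu\in\R^S:\ \nu(S)=1,\ \ \sum_{a\in S}\nu_aa=o,\ \ 0\leq\nu_a\leq\max\{\delta,p_a\}\text{ for all }a\in S\Big\}.
\]
Hence there is a random vertex $\nu$ of this polytope with $\E\nu=p$. At a vertex, at most $k+1$ coordinates lie strictly between their bounds, and at most $1/\delta$ coordinates attain their upper bounds. So $\nu$ has at most $K$ non-zero coordinates.

Let $v_a=\E\nu_a^2-p_a^2$. If $a$ is heavy, then $\nu_a\leq p_a=\E\nu_a$. Thus $\nu_a=p_a$ almost surely and $v_a=0$, and we put $\eta_a=0$. If $a$ is light, then $v_a\leq p_a(\delta-p_a)\leq\delta p_a(1-2p_a)$, and we put $\eta_a=v_a/(1-2p_a)$. In both cases,
\begin{equation}
\label{equation:eta}
    (1-2p_a)\eta_a=v_a\qquad\text{and}\qquad0\leq v_a\leq\eta_a\leq\delta p_a.
\end{equation}
In particular, the number $L=1+\theta+\eta(S)$ is at most $1+6\delta$.

\smallskip
\textit{Step 2. Constructing an exchange.} For all $a,b\in S$, including $a=b$, put
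\[
    X_{ab}=\E(\nu_a\nu_b)+\theta p_ap_b+p_a\eta_b+\eta_ap_b\geq0.
\]
Using $\sum\nu_aa=\sum p_aa=o$ and~\eqref{equation:eta}, we get
\begin{equation}
\label{equation:X}
    \sum_{a,b\in S}X_{ab}\langle a,b\rangle=0,\qquad
    \sum_{b\in S}X_{ab}=Lp_a+\eta_a,\qquad
    X_{aa}=(1+\theta)p_a^2+\eta_a.
\end{equation}
For a pair of different points $a,b$, let $Y_{ab}=X_{ab}+(1+\theta)p_a^2$ if $ab\in\M$, and let $Y_{ab}=X_{ab}$ otherwise. We claim that Lemma~\ref{lemma:exchange} applies with $w_{ab}=Lp_a$. Condition~(i) follows from~\eqref{equation:X}.

To check~(ii), let $S=U\sqcup W$, and let $ab$, with $a\in U$ and $b\in W$, be the only edge of $\M$ between $U$ and $W$. Put
\[
    \beta=p_a=p_b,\qquad\sigma=p(U)-\beta,\qquad\tau=p(W)-\beta.
\]
Then $\sigma+\tau=1-2\beta$, and by symmetry, we may assume $0\leq\sigma\leq\tau$. By definition,
\[
    Y(\partial U)=\E\big(\nu(U)\nu(W)\big)+\theta p(U)p(W)+p(U)\eta(W)+\eta(U)p(W)+(1+\theta)\beta^2.
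\]
With $R=\E\big((\nu(U)-\nu_a)(\nu(W)-\nu_a)\big)$, the terms satisfy
\begin{align*}
    \E\big(\nu(U)\nu(W)\big)&=\beta-\beta^2-v_a+R,\\
    p(U)p(W)&=\beta-\beta^2+\sigma\tau,\\
    p(U)\eta(W)+\eta(U)p(W)&\geq\beta\eta(S)+\tau\eta_a.
\end{align*}
Since $v_a=(\sigma+\tau)\eta_a$ by~\eqref{equation:eta}, it follows that
\[
    Y(\partial U)-L\beta\geq\theta\sigma\tau-\sigma\eta_a+R.
\]
If $a$ is heavy, then so is $b$. In this case $\eta_a=0$ and $\nu(W)\geq\nu_b=\nu_a$, whence $R\geq0$ and the right-hand side is non-negative. If $a$ is light, then $\tau\geq1/2-\beta\geq1/4$ and $\eta_a\leq\delta/4$. Also, $\nu(W)-\nu_a\geq-\delta$ gives $R\geq-\delta\sigma$. So the right-hand side is at least $\sigma(5\delta/4-\delta/4-\delta)=0$. This proves~(ii).

Lemma~\ref{lemma:exchange} now gives $2\sum_{ab}Y_{ab}\langle a,b\rangle\geq-L\rho^2$. On the other hand, by~\eqref{equation:X},
\[
    2\sum_{ab}Y_{ab}\langle a,b\rangle=-\sum_{a\in S}X_{aa}\|a\|^2+2(1+\theta)\sum_{ab\in\M}p_a^2\langle a,b\rangle.
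\]
Substituting the values of $X_{aa}$, we conclude that
\begin{equation}
\label{equation:energy}
    \sum_{a\in S}\eta_a\|a\|^2+(1+\theta)\sum_{ab\in\M}p_a^2\|a-b\|^2\leq L\rho^2.
\end{equation}

\smallskip
\textit{Step 3. Using sparsity.} Put $u_a=\max\{\|a\|-\rho,0\}$. We claim that $u_a^2+u_b^2\leq\|a-b\|^2$ for every $ab\in\M$. If both $\|a\|$ and $\|b\|$ are at least $\rho$, then by Lemma~\ref{lemma:radius},
\[
    u_a^2+u_b^2\leq\|a\|^2+\|b\|^2-2\rho^2\leq\|a-b\|^2.
\]
If, say, $\|b\|<\rho$, then $u_b=0$, and $u_a\leq\|a-b\|$ by the triangle inequality. Together with~\eqref{equation:eta} and~\eqref{equation:energy}, the claim yields
\[
    \E\sum_{a\in S}\nu_a^2u_a^2=\sum_{a\in S}v_au_a^2+\sum_{ab\in\M}p_a^2(u_a^2+u_b^2)\leq L\rho^2.
\]
As $\nu$ has at most $K$ non-zero coordinates, the Cauchy--Schwarz inequality gives
\[
    \sum_{a\in S}p_a\|a\|\leq\rho+\E\sum_{a\in S}\nu_au_a\leq\rho+\Big(K\,\E\sum_{a\in S}\nu_a^2u_a^2\Big)^{1/2}\leq\big(1+\sqrt{KL}\big)\rho.
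\]
Finally, $KL\leq(k+1+1/\delta)(1+6\delta)=(\sqrt{k+1}+\sqrt6)^2$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:main}

We use two classical theorems. The KKM theorem~\cite{KKM} states that closed subsets of a simplex, one for each vertex, have a common point if every face is covered by the sets of its vertices. Kakutani's theorem~\cite{Kakutani} states that if a map $\Phi$ with closed graph assigns to each point of a non-empty compact convex set $C\subset\R^d$ a non-empty convex subset of $C$, then $z\in\Phi(z)$ for some $z\in C$.

Let $S\subset\R^d$ be a non-empty even set. Put $\varepsilon=1/(\sqrt d+7)$, and use~\eqref{equation:f} with $\gamma=\varepsilon^2$. Suppose that $S$ has no $\alpha$-Tverberg perfect matching.

First, we choose a witness to the failure of each perfect matching $\M$. The distributions $\lambda$ on $\M$ form a simplex. To the vertex corresponding to an edge $ab$, assign the closed set of those $\lambda$ whose center lies in $\alpha(ab)$. These sets have no common point. By the KKM theorem, there is a distribution $\lambda^\M$ whose center $z_\M\in\conv S$ lies outside the lenses of all edges in its support. Thus
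\begin{equation}
\label{equation:witness}
    \sum_{ab\in\M}\lambda^\M_{ab}f_{ab}(z_\M)>0.
\end{equation}
We fix $\lambda^\M$ and $z_\M$ for the rest of the proof.

Next, for $z\in\conv S$, lift each $a\in S$ to the point
\[
    \big(a,\ \varepsilon\|a-z\|\big)\in\R^{d+1}.
\]
Let $\mathcal L(z)$ be the family of perfect matchings of $S$ that become max-square matchings after this lifting, and put $\Phi(z)=\conv\{z_\M:\M\in\mathcal L(z)\}$. We have $\mathcal L(z')\subseteq\mathcal L(z)$ for all $z'$ close to $z$, so the graph of $\Phi$ is closed. By Kakutani's theorem, there is a point $z$ with
\[
    z=\sum_{\M\in\mathcal L(z)}q_\M z_\M,\qquad\text{where }q_\M\geq0\text{ and }\sum_{\M\in\mathcal L(z)} q_\M=1.
\]
From now on, we use the lifting given by this $z$.

For $\M\in\mathcal L(z)$, regard $\lambda^\M$ as a distribution on the lifted matching, and denote its center and radius by $m_\M$ and $\rho_\M$. The projection of $m_\M$ to $\R^d$ is $z_\M$. Hence Lemma~\ref{lemma:two-balls} gives $\|z_\M-z_{\M'}\|^2\leq2\rho_\M^2+2\rho_{\M'}^2$, and so
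\[
    \sum_\M q_\M\|z_\M-z\|^2=\frac12\sum_{\M,\M'}q_\M q_{\M'}\|z_\M-z_{\M'}\|^2\leq2\sum_\M q_\M\rho_\M^2.
\]
Therefore, we can fix $\M\in\mathcal L(z)$ such that
\begin{equation}
\label{equation:close}
    \Delta:=\|z_\M-z\|\leq\sqrt2\,\rho_\M.
\end{equation}

Write $\lambda=\lambda^\M$ and $\rho=\rho_\M$. Put $r_a=\|a-z\|$ and $s_a=\|a-z_\M\|$, so that $|r_a-s_a|\leq\Delta$. Let
\[
    r=\sum_{ab\in\M}\lambda_{ab}\frac{r_a+r_b}2,\qquad s=\sum_{ab\in\M}\lambda_{ab}\frac{s_a+s_b}2.
\]
Then $m_\M=(z_\M,\varepsilon r)$. Evaluating~\eqref{equation:ball} at the point $(z_\M,0)$ and using~\eqref{equation:witness}, we obtain
\begin{align*}
    \varepsilon^2r^2-\rho^2
    &=\sum_{ab\in\M}\lambda_{ab}\big(\langle a-z_\M,b-z_\M\rangle+\varepsilon^2r_ar_b\big)
    >\varepsilon^2\sum_{ab\in\M}\lambda_{ab}(r_ar_b-s_as_b)\\
    &\geq\varepsilon^2\sum_{ab\in\M}\lambda_{ab}\big(r_ar_b-(r_a+\Delta)(r_b+\Delta)\big)
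    =-\varepsilon^2(2r\Delta+\Delta^2).
\end{align*}
Consequently, $\rho<\varepsilon(r+\Delta)\leq\varepsilon(s+2\Delta)$.

On the other hand, projection does not increase distances, so Lemma~\ref{lemma:spread} with $k=d+1$ gives $s\leq(\sqrt{d+2}+\sqrt6+1)\rho$. Combining this with~\eqref{equation:close}, we get
\[
    \rho<\varepsilon\big(\sqrt{d+2}+\sqrt6+1+2\sqrt2\big)\rho\leq\varepsilon\big(\sqrt d+7\big)\rho=\rho,
\]
where we used $\sqrt{d+2}-\sqrt d<0.6$ for $d\geq2$ and $\sqrt6+1+2\sqrt2<6.3$. This contradiction shows that the desired matching exists. The upper bound on $A_d$ is given by Corollary~\ref{corollary:upper}, and the asymptotic formula follows from $\arccos(-t)=\pi/2+t+O(t^3)$. \hfill$\square$

\section{Discussion: The role of parity}
\label{section:discussion}

By Corollary~\ref{corollary:two-matching} and Lemma~\ref{lemma:simplex}, the optimal angle for perfect $2$-matchings is exactly $\alpha_d$ in every dimension. Thus only odd cycles can make $A_d$ smaller than $\alpha_d$.

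In $\R^3$, we removed the odd cycles without moving the common point. This is no longer possible in $\R^4$. Take two equilateral triangles centered at $o$ and lying in orthogonal planes. Their sides form a perfect $2$-matching whose $(2\pi/3)$-lenses contain $o$. However, every perfect matching has an edge between the triangles, and this edge is seen from $o$ at a right angle. So the common point has to move, and the direction depends on the matching.

For this reason, the proof of Theorem~\ref{theorem:main} allows the apex $z$ to differ from the points $z_\M$. This contributes the term $2\sqrt2$ to the final estimate, while Lemma~\ref{lemma:spread} contributes $\sqrt6+1$. We have not optimized these constants, and we do not know how to remove them.

\section{Open problems}
\label{section:problems}

Our results suggest that the regular simplex is extremal in all dimensions.

\begin{problem}
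\label{problem:exact}
Is it true that $A_d=\arccos(-1/d)$ for every $d\geq4$?
\end{problem}

Two natural intermediate goals are to replace $(\sqrt d+7)^2$ by $d+O(1)$ in Theorem~\ref{theorem:main}, and to bound the number of uncovered points in Theorem~\ref{theorem:almost} by an absolute constant.

A max-square matching can be computed in polynomial time, but our proofs rely on fixed point theorems.

\begin{problem}
Given an even set in $\R^d$, can one find an $\alpha$-Tverberg perfect matching with $\alpha=\pi/2+(1-o(1))/d$ in time polynomial in the size of the input?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP1}
P.~Barabanshchikova and A.~Polyanskii, \textit{Intersecting ellipses induced by a max-sum matching}, arXiv:2212.14200.

\bibitem{BP2}
P.~Barabanshchikova and A.~Polyanskii, \textit{Intersecting diametral balls induced by a geometric graph II}, arXiv:2303.10706.

\bibitem{CJPP}
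P.~Carrus, G.~Johnston, O.~Pirahmad, and A.~Polyanskii, \textit{Max-sum matchings and intersecting homothets in the plane}, arXiv:2612.49330.

\bibitem{DPT}
A.~Dumitrescu, J.~Pach, and G.~T\'oth, \textit{Drawing Hamiltonian cycles with no large angles}, Electron. J. Combin. \textbf{19} (2012), no.~2, P31.

\bibitem{Edmonds}
J.~Edmonds, \textit{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect.~B \textbf{69B} (1965), 125--130.

\bibitem{FM}
S.~P. Fekete and H.~Meijer, \textit{On minimum stars and maximum matchings}, Discrete Comput. Geom. \textbf{23} (2000), 389--407.

\bibitem{HPSS}
C.~Huemer, P.~P\'erez-Lantero, C.~Seara, and R.~I. Silveira, \textit{Matching points with disks with a common intersection}, Discrete Math. \textbf{342} (2019), 1885--1893.

\bibitem{Jung}
H.~Jung, \textit{Ueber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.

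\bibitem{Kakutani}
S.~Kakutani, \textit{A generalization of Brouwer's fixed point theorem}, Duke Math. J. \textbf{8} (1941), 457--459.

\bibitem{KKM}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz, \textit{Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. \textbf{14} (1929), 132--137.

\bibitem{PPV}
O.~Pirahmad, A.~Polyanskii, and A.~Vasilevskii, \textit{Intersecting diametral balls induced by a geometric graph}, arXiv:2108.09795.

\bibitem{survey}
A.~Polyanskii, \textit{No-dimensional Tverberg-type problems}, arXiv:2506.13451.

\bibitem{ST}
P.~Sober\'on and Y.~Tang, \textit{Tverberg's theorem, disks, and Hamiltonian cycles}, arXiv:2011.12218.

\bibitem{TM}
A.~Tamir and J.~S.~B. Mitchell, \textit{A maximum $b$-matching problem arising from median location models with application to the roommates problem}, Math. Program. \textbf{80} (1998), 171--194.

\bibitem{Tverberg}
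H.~Tverberg, \textit{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\end{thebibliography}

\end{document}
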